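\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyl}{\mathscr{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\divS}{\operatorname{div}_{\Sigma}}
\newcommand{\divr}{\operatorname{div}_{\rho}}

\title[Uniqueness of half-cylindrical tangent flows]{A short proof of uniqueness of half-cylindrical tangent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ghosh's theorem that a half-cylindrical tangent flow of a free boundary mean curvature flow is unique. We define the axis of the rescaled flow by its Gaussian second moments, and we use a virial identity to show that this axis travels a finite distance. Regularity is needed only on fixed compact sets. The corresponding interior theorem of Colding-Minicozzi is not used, and it follows from the same argument.
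\end{abstract}

\maketitle

\section{Introduction}

A family of hypersurfaces in a domain $\Omega\subset\R^{n+1}$ is a free boundary mean curvature flow if it moves by mean curvature while its boundary slides along $\partial\Omega$ at a right angle. The smooth theory goes back to Stahl \cite{Stahl} and Buckland \cite{Buckland}. Edelen \cite{Edelen} supplied the general compactness, monotonicity and regularity theorems, and Edelen-Haslhofer-Ivaki-Zhu \cite{EHIZ} described the singularities of mean-convex flows. Bao-Haslhofer \cite{BH} recently showed that the flow is well-posed through cylindrical and half-cylindrical singularities.

A singularity is studied through its tangent flows, which are subsequential limits of parabolic rescalings, and one wants to know that the limit does not depend on the subsequence. For flows without boundary this was shown by Schulze \cite{Schulze} for compact shrinkers, by Colding-Minicozzi \cite{CM} for cylinders, and by Chodosh-Schulze \cite{CS} for asymptotically conical shrinkers. The cylindrical case has further proofs by Zhu \cite{Zhu}, Ghosh \cite{G1} and Bamler-Lai \cite{BL}, and Hirsch-Zhu \cite{HZ} extended it to flows with a forcing term.

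At a boundary point, tangent flows live in a half-space, which we take to be $\R^{n+1}_+=\{x_{n+1}\ge0\}$. A shrinking cylinder meets the boundary of this half-space orthogonally when its axis contains the normal direction or is perpendicular to it. For $0\le k\le n-1$ this gives the half-cylinders
\begin{equation}\label{models}
\mathbb S^{n-k}_{\sqrt{2(n-k)}}\times\R^k_+\quad(k\geq 1)
\qquad\text{and}\qquad
\mathbb S^{n-k}_{+,\sqrt{2(n-k)}}\times\R^k .
\end{equation}
We give a new proof of the following theorem of Ghosh \cite[Theorem 1.1]{G2}. As in that paper, $\Omega$ is smooth, the flow is smooth and properly immersed before the singular time, and the models have multiplicity one.

\begin{thm}\label{main}
Let $(x_0,t_0)$, with $x_0\in\partial\Omega$, be a singular point of a free boundary mean curvature flow $(M_t)$ in $\Omega$. If some tangent flow at $(x_0,t_0)$ is the shrinking flow of one of the half-cylinders \eqref{models}, then it is the only tangent flow at $(x_0,t_0)$.
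\end{thm}

The proof in \cite{G2} adapts \cite{G1}. It rests on pseudolocality, a family of comparison flows built by a fixed point argument, and a three-annulus lemma. Like the other proofs for cylinders cited above, it writes the flow as a graph on balls whose radii must grow at a definite rate, in order to control the errors from outside.

We replace all of this by one identity. Write $x=y+z$, where $z=Px$ is the orthogonal projection onto a $k$-plane, and set
\[
Y=(|z|^2-2k)\,y-(|y|^2-2(n-k))\,z .
\]
On every hypersurface $\Sigma$, with unit normal $\nu$,
\begin{equation}\label{key}
\divS Y-\tfrac12\,x\cdot Y=(|x|^2-2n)\,|P\nu|^2 .
\end{equation}
The right side is nonnegative outside a fixed ball, so the distant part of the flow contributes with a good sign. For the right choice of $P$, a compactness argument then shows that the Gaussian integral of \eqref{key} controls that of $(1+|x|^2)|P\nu|^2$. Along the rescaled flow, the first integral is essentially the rate of decrease of a bounded moment, while the second essentially bounds the speed of $P$. Hence $P$ converges.

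The only results about flows that we quote are the foundational ones in Section~\ref{sec:tangent}. If the reflection and the boundary terms are omitted, the same argument proves the interior theorem of \cite{CM}.

Several ingredients have precedents. Estimating the axial part of the normal by the first variation formula goes back to Simon \cite{Simon}, and an absorption argument close to Lemma~\ref{tail} appears in Fang-Han \cite{FH}. Lemma~\ref{ids} is a weighted form of Huisken's formula \cite{Huisken}, with integrable errors as in \cite{Edelen,HZ}. The positivity in Proposition~\ref{coercive} is a form of the known second-order obstruction to deforming a cylinder; see \cite{Zhu,SX}. Proposition~\ref{rigid} is known from the rigidity theorem of Colding-Ilmanen-Minicozzi \cite{CIM}; see \cite[Proposition 2.3]{BH}. We keep the usual connectedness argument there, but derive the rigidity from \eqref{key}.

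\section{Preliminaries}

Let $\eta$ be the outward unit normal of $\Omega$. The flow is a smooth family of proper immersions into $\overline\Omega$, moving with velocity $H$, whose boundaries lie in $\partial\Omega$ and have outward conormal $\eta$. Areas are counted with multiplicity. We normalize so that $(x_0,t_0)=(0,0)$ and $\eta(0)=-\partial_{n+1}$. We put $m=n-k\ge1$, and $\sigma$ denotes reflection in $\{x_{n+1}=0\}$.

We write $D$ for ambient derivatives and $\nabla$ for tangential ones. On a hypersurface $\Sigma$ set
\[
\rho=e^{-|x|^2/4},\quad
\phi=H+\tfrac12x^\perp,\quad
\divr X=\divS X-\tfrac12x\cdot X,\quad
\mathcal L=\Delta-\tfrac12x\cdot\nabla .
\]
Constants may depend on $\Omega$ and on the flow, but never on time.

\subsection{Tangent Flows}\label{sec:tangent}

We use four standard local facts.

\begin{enumerate}
\item[(F1)] There are $r_0,C>0$ such that $\mathcal H^n(M_t\cap B_r)\le Cr^n$ for $\sqrt{-t}\le r\le r_0$. This follows from the monotonicity formula \cite[Theorem 5.5]{Edelen}.

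\item[(F2)] Every sequence of parabolic rescalings about $(0,0)$, with factors tending to infinity, subconverges to a tangent flow in $\R^{n+1}_+$. The sum of a tangent flow and its image under $\sigma$ is self-similar, and its time $-1$ slice is an integral varifold without boundary satisfying $\phi=0$ \cite[Proposition 6.2, Theorem 6.4]{Edelen}.

\item[(F3)] If the tangent flow is smooth with multiplicity one for $t<0$, then the convergence is smooth, up to the boundary, on compact subsets of $\{t<0\}$. This is the usual consequence of the local regularity theorem \cite{White}, \cite[Theorem 8.1]{Edelen}.

\item[(F4)] If integral varifolds with $\phi=0$ converge as measures to a smooth hypersurface of multiplicity one, then they converge smoothly on compact sets \cite{Allard}.
\end{enumerate}

Decrease $r_0$ so that $\partial\Omega\cap B_{2r_0}$ is a graph over $\{x_{n+1}=0\}$. Fix a radial function $\theta\in C_c^\infty(B_{r_0})$ with $0\le\theta\le1$ and $\theta=1$ near $0$. For large $\tau$ put
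\[
\lambda=e^{-\tau/2},\qquad
\widetilde M_\tau=\lambda^{-1}M_{-\lambda^2},\qquad
\theta_\tau(x)=\theta(\lambda x).
\]
The \emph{slice} $\Sigma_\tau$ is the disjoint union of $\widetilde M_\tau$ and $\sigma\widetilde M_\tau$, with the measure $\mu_\tau=\theta_\tau^2\,\mathcal H^n$. Its two halves need not fit together.

By (F1), $\mu_\tau(B_R)\le CR^n$ for all $R\ge1$. The Radon measures with this bound form a compact metrizable space under weak convergence, and we fix a metric on it. Let $\Lambda$ be the set of subsequential limits of $\mu_\tau$ as $\tau\to\infty$. As the limit set of a continuous curve in a compact space, $\Lambda$ is compact and connected. Its elements are exactly the doubled time $-1$ slices in (F2).

From now on $\Sigma$ denotes a slice or an element of $\Lambda$, $\mu$ is its measure, and
\[
\av{u}=\int u\,\rho\,d\mu .
\]
If $u(x)$ is continuous with polynomial growth, then $\av u$ is a bounded continuous function of $\mu$. All errors will be measured by
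\[
G=\av{|\phi|^2}+e^{-\tau/2}\quad\text{if }\Sigma=\Sigma_\tau,
\qquad\qquad G=0\quad\text{if }\Sigma\in\Lambda .
\]

\subsection{Monotonicity Formula}

\begin{lemma}\label{ids}
Let $X$ be a smooth vector field and $f$ a smooth function on $\R^{n+1}$ with $|X|+|DX|+|f|+|Df|\le K(1+|x|)^K$. Then, with constants depending on $K$,
\begin{align}
\av{\divr X}&=-\av{X\cdot\phi}+O(G)&&\text{on every }\Sigma,\label{first}\\
\frac{d}{d\tau}\av f&=\av{Df\cdot\phi-f|\phi|^2}+O(G)&&\text{along }\Sigma_\tau.\label{evol}
\end{align}
Moreover $\int^\infty G\,d\tau<\infty$.
\end{lemma}

\begin{proof}
For $\Sigma\in\Lambda$, \eqref{first} is the first variation formula for $\rho X$, which is admissible by the area bound. For slices, write $M=\widetilde M_\tau$, $\rho_\tau=\theta_\tau^2\rho$ and $\|\phi\|=\av{|\phi|^2}^{1/2}$. We prove both formulas with error $O(\lambda(1+\|\phi\|))$, which is $O(G)$.

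Since $|D\theta_\tau|\le C\lambda$, the divergence theorem for $\rho_\tau X$ and (F1) give
\begin{equation}\label{half}
\int_M(\divr X+X\cdot\phi)\,\rho_\tau=\int_{\partial M}(X\cdot\eta)\,\rho_\tau+O(\lambda),
\end{equation}
where $\eta$ is evaluated at $\lambda x$. Extend $\eta$ smoothly to $B_{2r_0}$ and take $X=(1+|x|^2)^l\eta(\lambda x)$ in \eqref{half}. For every $l$ we get
\begin{equation}\label{trace}
\int_{\partial M}(1+|x|^2)^l\rho_\tau\le C_l(1+\|\phi\|).
\end{equation}
On the part of $\partial M$ where $\rho_\tau\neq0$, smoothness of $\partial\Omega$ gives
\begin{equation}\label{flat}
|x_{n+1}|\le C\lambda|x|^2,\qquad|\eta+\partial_{n+1}|\le C\lambda|x|,\qquad|x\cdot\eta|\le C\lambda|x|^2 .
\end{equation}

Now $\av{\divr X+X\cdot\phi}$ is the left side of \eqref{half} for the field $Z=X+\sigma\circ X\circ\sigma$. The last component of $Z$ vanishes on $\{x_{n+1}=0\}$, so \eqref{flat} gives $|Z\cdot\eta|\le C\lambda(1+|x|)^{K+2}$. With \eqref{trace} this proves \eqref{first}.

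The points of $M$ move with velocity $\phi+\frac12x^T$. Thus, for $u(x,\tau)$ compactly supported in space,
\[
\frac d{d\tau}\int_Mu=\int_M(\partial_\tau u+Du\cdot\phi-uH\cdot\phi)+\frac12\int_{\partial M}u\,x\cdot\eta .
\]
Take $u=(f+f\circ\sigma)\rho_\tau$. The interior terms in which $\theta_\tau$ is not differentiated add up to $\av{Df\cdot\phi-f|\phi|^2}$. The other interior terms contain the factor $2\theta_\tau(\partial_\tau\theta_\tau+D\theta_\tau\cdot\phi)$. They are $O(\lambda(1+\|\phi\|))$ by Cauchy-Schwarz, since $|\partial_\tau\theta_\tau|\le C\lambda|x|$. The boundary term has the same bound by \eqref{trace} and \eqref{flat}. This proves \eqref{evol}.

For $f=1$ we have obtained
\[
\frac d{d\tau}\av1\le-\|\phi\|^2+C\lambda(1+\|\phi\|)\le-\tfrac12\|\phi\|^2+C\lambda .
\]
Since $\av1\ge0$ and $\lambda$ is integrable, $G$ is integrable.
\end{proof}

\subsection{The Axis}\label{sec:axis}

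Let $\mathcal Z$ be the compact set of all rotations of $\mathbb S^m_{\sqrt{2m}}\times\R^k$, viewed as measures of multiplicity one. We call $\Sigma$ \emph{$\delta$-cylindrical} if its distance to $\mathcal Z$ is less than $\delta$ and, in case $\Sigma=\Sigma_\tau$, also $\tau>1/\delta$.

If $\Sigma_j$ is $\delta_j$-cylindrical and $\delta_j\to0$, then a subsequence converges to some $\Cyl\in\mathcal Z$ \emph{smoothly on compact sets}. For elements of $\Lambda$ this is (F4). For slices it means that each half converges up to its boundary. Indeed, $\Cyl$ is then $\sigma$-invariant and gives no mass to $\{x_{n+1}=0\}$. So the tangent flow provided by (F2) is that of the half-cylinder $\Cyl\cap\R^{n+1}_+$, and (F3) applies.

Consider the symmetric matrix $S=\av{x\otimes x}$. For a cylinder in $\mathcal Z$, it has eigenvalue $2\av1$ on the axis and the smaller eigenvalue $\frac{2m}{m+1}\av1$ on the orthogonal complement. Hence, if $\Sigma$ is $\delta$-cylindrical with $\delta$ small, a uniform gap separates the $k$ largest eigenvalues of $S$ from the rest. Let $P$ be the orthogonal projection onto the corresponding $k$-plane, which we call the \emph{axis} of $\Sigma$. It depends smoothly on $S$. Put
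\[
z=Px,\qquad y=x-Px,\qquad E=\av{(1+|x|^2)|P\nu|^2},\qquad W=\av{|x|^2|\phi|^2}.
\]
We take components in an orthonormal eigenbasis of $S$, with $e_i$ in the axis and $e_\alpha$ perpendicular to it. In particular $\av{z_iy_\alpha}=0$. Since $\phi$ is normal, $|P\phi|=|P\nu||\phi|$, and therefore
\begin{equation}\label{cs}
\av{|x||P\phi|}\le\sqrt{EG}.
\end{equation}

\begin{lemma}\label{axis}
If $\Sigma$ is $\delta$-cylindrical and $\delta$ is small, then
\begin{equation}\label{gauge}
|\av{\nu_i\nu_\alpha}|\le\sqrt{EG}+CG .
\end{equation}
If moreover $\Sigma=\Sigma_\tau$, then $\dot P=dP/d\tau$ satisfies
\begin{equation}\label{speed}
|\dot P|\le C(E+W+G).
\end{equation}
\end{lemma}

\begin{proof}
The fields $X=y_\alpha e_i$ and $X=z_ie_\alpha$ both satisfy $\divr X=-\nu_i\nu_\alpha-\frac12z_iy_\alpha$. By \eqref{first},
\begin{equation}\label{swap}
\av{\nu_i\nu_\alpha}=\av{y_\alpha\phi_i}+O(G)=\av{z_i\phi_\alpha}+O(G).
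\end{equation}
The first equality and \eqref{cs} give \eqref{gauge}.

Now freeze the basis at one time. By \eqref{evol}, \eqref{swap} and \eqref{cs},
\[
\dot S_{i\alpha}=\av{z_i\phi_\alpha+y_\alpha\phi_i-z_iy_\alpha|\phi|^2}+O(G)=O(\sqrt{EG}+W+G).
\]
Differentiating $P^2=P$ shows that the only nonzero entries of $\dot P$ are $\dot P_{i\alpha}=\dot P_{\alpha i}$. Differentiating $SP=PS$ gives $(S_{ii}-S_{\alpha\alpha})\dot P_{i\alpha}=\dot S_{i\alpha}$. The eigenvalue gap now yields \eqref{speed}.
\end{proof}

\subsection{Jacobi Fields}\label{sec:jacobi}

On any smooth hypersurface we have $\Delta\nu+|A|^2\nu=-\nabla(H\cdot\nu)$ and $\nabla(x\cdot\nu)=(x\cdot\nabla)\nu$. Hence
\begin{equation}\label{jacobi}
\mathcal L\nu+|A|^2\nu=-\nabla(\phi\cdot\nu).
\end{equation}
On the sphere $\mathbb S^m_{\sqrt{2m}}$ the eigenvalues of $-\mathcal L$ are $0,\frac12,1+\frac1m,\dots$, and on $\R^k$ they are $0,\frac12,1,\dots$. In both cases the eigenvalue $0$ belongs to the constants and $\frac12$ to the linear functions. On a cylinder $\Cyl\in\mathcal Z$ we have $|A|^2=\frac12$, and $\mathcal L$ is essentially self-adjoint because $\Cyl$ is complete. By separation of variables, the solutions of $\mathcal Lv+\frac12v=0$ in $L^2(\Cyl,\rho)$ are the linear functions of $x$.

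\subsection{Fermi Coordinates}\label{sec:fermi}

We will need to join the two halves of a slice only once, and only on compact sets. Parametrize $\partial\Omega$ near $0$ as a graph $p(x')$ over $\{x_{n+1}=0\}$, and let $\Psi(x',s)=p(x')-s\,\eta(p(x'))$. Since $\Psi(0)=0$ and $D\Psi(0)=I$, the map $\Psi_\tau(x)=\lambda^{-1}\Psi(\lambda x)$ differs from the identity by $O(\lambda)$ in $C^2$ on each fixed ball.

Suppose that $\tau_j\to\infty$ and $\Sigma_{\tau_j}\to\Cyl$ smoothly on compact sets. As $\partial_s\Psi=-\eta$, the hypersurface $\Psi_{\tau_j}^{-1}(\widetilde M_{\tau_j})\subset\R^{n+1}_+$ is tangent to $\partial_{n+1}$ along its boundary. Near a boundary point it is thus the graph of a smooth function with vanishing normal derivative, and the even extension of such a function is $C^2$. So the union $\widehat\Sigma_j$ of this hypersurface and its mirror image has the following properties in any fixed ball, for large $j$.
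\begin{enumerate}
\item It is a $C^2$ hypersurface without boundary, and $\widehat\Sigma_j\to\Cyl$ in $C^2$.
\item At corresponding points of $\widehat\Sigma_j$ and $\Sigma_{\tau_j}$, the quantities $x,\nu,\phi$ and the area elements differ by $O(e^{-\tau_j/2})$.
\item Equation \eqref{jacobi} holds weakly on $\widehat\Sigma_j$, because it holds on each half, while $\nu$ is $C^1$ and $\phi$ is continuous across the interface.
\end{enumerate}

\section{Non-concentration}

This section contains two estimates at a fixed time. The first controls the part of $\Sigma$ far from the axis. Fix a smooth function $\chi$ of $|y|^2$ with $0\le\chi\le1$, such that $\chi=0$ for $|y|^2\le2m+1$ and $\chi=1$ for $|y|^2\ge2m+2$. Set
\[
T=\av{\chi^2|x|^2}.
\]

\begin{lemma}\label{tail}
There is a constant $C$ such that, for every $\varepsilon>0$,
\[
T\le\varepsilon E+CG
\]
whenever $\Sigma$ is $\delta$-cylindrical and $\delta=\delta(\varepsilon)$ is small enough.
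\end{lemma}

\begin{proof}
Take $X=\chi^2z+\chi^3y$. The vector $D\chi$ is perpendicular to $z$, so $\nabla\chi\cdot z=-(D\chi\cdot\nu)(z\cdot\nu)$. Also $|y|$ is bounded wherever $D\chi\ne0$ or $\chi\ne1$. It follows that
\[
\divS X\le C\chi^2+C\chi|x||P\nu|,\qquad
x\cdot X\ge\chi^2|x|^2-C\chi^2,\qquad|X|\le\chi|x| .
\]
Then \eqref{first} gives
\[
T\le C\av{\chi^2}+C\av{\chi|x||P\nu|}+C\av{\chi|x||\phi|}+CG .
\]
Given $R$, the smooth convergence in Section~\ref{sec:axis} shows that $\chi=0$ on $\Sigma\cap B_R$ once $\delta$ is small. Therefore
\[
T\le CR^{-2}T+CR^{-1}\sqrt{TE}+C\sqrt{TG}+CG,
\]
with $C$ independent of $R$. For large $R$, Young's inequality gives $T\le CR^{-2}E+CG$.
\end{proof}

The second estimate concerns the integral of the right side of \eqref{key},
\[
Q=\av{(|x|^2-2n)|P\nu|^2}=E-(2n+1)\av{|P\nu|^2}.
\]
It says that the tilt $P\nu$ cannot concentrate in the ball where the weight $|x|^2-2n$ is negative.

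\begin{prop}\label{coercive}
There are $\delta,C>0$ such that every $\delta$-cylindrical $\Sigma$ satisfies
\[
Q\ge\frac{E}{2n+5}-CG .
\]
\end{prop}

\begin{proof}
Otherwise there are $1/j$-cylindrical $\Sigma_j$ with
\begin{equation}\label{contra}
Q_j<\frac{E_j}{2n+5}-jG_j .
\end{equation}
Since $Q_j\ge-2nE_j$, the numbers $\epsilon_j=\sqrt{E_j}$ are positive and $G_j=o(\epsilon_j^2)$. They are bounded, so also $G_j=o(\epsilon_j)$. Pass to a subsequence, consisting only of slices or only of elements of $\Lambda$, which converges smoothly on compact sets to $\Cyl\in\mathcal Z$. On these sets choose the sign of $\nu$ so that $\nu\to y/\sqrt{2m}$.

Put $V_j=P_j\nu/\epsilon_j$. The definition of $E$ and \eqref{gauge} give
\begin{equation}\label{normal}
\av{(1+|x|^2)|V_j|^2}=1,\qquad\av{(\nu-P_j\nu)\otimes V_j}\to0 .
\end{equation}
Neither integrand depends on the sign of $\nu$.

We claim that a subsequence of $V_j$ converges in $L^2_{\rm loc}$ to a solution of $\mathcal LV+\frac12V=0$ on $\Cyl$. If the $\Sigma_j$ are slices, we may replace them for this purpose by the hypersurfaces $\widehat\Sigma_j$ of Section~\ref{sec:fermi}. On each ball this changes $\nu$ and $\phi$ by $O(G_j)=o(\epsilon_j)$. In either case we now have graphs over larger and larger parts of $\Cyl$, converging to $\Cyl$ in $C^2_{\rm loc}$. By \eqref{jacobi} they satisfy, weakly,
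\[
\mathcal LV_j+|A|^2V_j=-P_j\nabla(\phi\cdot\nu/\epsilon_j).
\]
Pulled back to $\Cyl$, these are elliptic equations in divergence form whose coefficients converge locally uniformly. The right sides tend to zero in $H^{-1}_{\rm loc}$, because $\phi/\epsilon_j\to0$ in $L^2_{\rm loc}$. The $V_j$ are bounded in $L^2_{\rm loc}$ by \eqref{normal}, and hence in $H^1_{\rm loc}$ by the Caccioppoli inequality. Rellich's theorem proves the claim.

By \eqref{normal}, the region $\{|x|>R\}$ contributes at most $R^{-2}$ to $\av{|V_j|^2}$. This and Fatou's lemma give
\[
\av{|V_j|^2}\to\av{|V|^2}_\Cyl,\qquad
\av{y\otimes V}_\Cyl=0,\qquad
\av{(1+|x|^2)|V|^2}_\Cyl\le1 .
\]
By Section~\ref{sec:jacobi}, each component of $V$ is linear in $x$. By the middle relation it is linear in $z$ alone. For the normalized Gaussian measure on $\Cyl$, the $z_i$ are independent, with second moment $2$ and fourth moment $12$. So every linear function $v$ of $z$ satisfies
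\[
\av{|x|^2v^2}_\Cyl=\bigl(2m+2(k-1)+6\bigr)\av{v^2}_\Cyl=(2n+4)\av{v^2}_\Cyl .
\]
Thus $(2n+5)\av{|V|^2}_\Cyl\le1$, and
\[
\frac{Q_j}{E_j}=1-(2n+1)\av{|V_j|^2}\longrightarrow1-(2n+1)\av{|V|^2}_\Cyl\ge\frac4{2n+5}.
\]
This contradicts \eqref{contra}.
\end{proof}

\section{The main argument}

We now assume the hypothesis of Theorem~\ref{main}, so that $\Lambda\cap\mathcal Z\ne\emptyset$. Write
\[
w=|y|^2-2m,\qquad h=|z|^2-2k,\qquad Y=hy-wz .
\]
We begin by verifying \eqref{key}.

\begin{lemma}\label{virial}
Wherever $\Sigma$ has a tangent plane, $\divr Y=(|x|^2-2n)|P\nu|^2$.
\end{lemma}

\begin{proof}
We have $\divS z=k-|P\nu|^2$ and $\divS y=m+|P\nu|^2$, so
\[
\divr y=|P\nu|^2-\tfrac12w,\qquad\divr z=-|P\nu|^2-\tfrac12h .
\]
Also $\nabla h\cdot y=2z^T\cdot y^T=\nabla w\cdot z$. Hence
\[
\divr Y=h\divr y-w\divr z=(h+w)|P\nu|^2 .\qedhere
\]
\end{proof}

Applied to shrinkers, the identity shows that all tangent flows are half-cylinders.

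\begin{prop}\label{rigid}
We have $\Lambda\subset\mathcal Z$. In particular, for every $\delta>0$, the slice $\Sigma_\tau$ is $\delta$-cylindrical for all large $\tau$.
\end{prop}

\begin{proof}
The set $\Lambda$ is connected, and $\Lambda\cap\mathcal Z$ is closed and nonempty. So it suffices to show that a $\delta$-cylindrical $\Sigma\in\Lambda$ lies in $\mathcal Z$ when $\delta$ is small.

Here $\phi=0$ and $G=0$. Lemma~\ref{virial} and \eqref{first} give $Q=0$. Proposition~\ref{coercive} then gives $E=0$, and Lemma~\ref{tail} gives $T=0$. Thus $P\nu=0$ almost everywhere, and $|y|^2\le2m+2$ on $\Sigma$. Since $e_i$ is tangent and $H=-\frac12x^\perp$ is normal, every $\psi\in C_c^1(\R^{n+1})$ satisfies
\[
\int D_{e_i}\psi\,d\mu=\int\divS(\psi e_i)\,d\mu=-\int\psi\,H\cdot e_i\,d\mu=0 .
\]
So $\mu$ is invariant under translations along the axis. By smooth closeness to a cylinder on a fixed large ball, $\Sigma=\Gamma\times\R^k$ with multiplicity one, where $\Gamma\subset\R^{m+1}$ is a closed shrinker. Moreover $\Gamma$ tends smoothly to $\mathbb S^m_{\sqrt{2m}}$ as $\delta\to0$.

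The shrinker equation gives $\mathcal Lw=-w$ on $\Gamma$. But $1$ is not an eigenvalue of $-\mathcal L$ on the sphere. By continuity of eigenvalues, it is not an eigenvalue on $\Gamma$ for small $\delta$. Hence $w=0$, and $\Gamma$ is the sphere.
\end{proof}

Applied to the flow, the identity shows that the right side of \eqref{speed} is integrable.

\begin{prop}\label{integrable}
Along $\Sigma_\tau$ we have $\int^\infty(E+W)\,d\tau<\infty$.
\end{prop}

\begin{proof}
By Proposition~\ref{rigid}, all the preceding estimates apply for large $\tau$. Let $\zeta=1-\chi^3$, and define, using the axis $P(\tau)$,
\[
f=\zeta\,(1+|y|^2)\,h+(1-\zeta)\,|x|^2 .
\]
The moment $\av f$ is bounded. Its derivative is $I+J$, where $I$ is the derivative with $P$ frozen and $J=\av{\partial_\tau f}$ comes from the motion of $P$.

We first estimate $I$. We have $|y|\le C$ on the support of $\zeta$, and $|x|\ge1$ on the support of $\chi$. Also $(1-\zeta)+|D\zeta|\le C\chi^2$. Together with Lemma~\ref{virial}, these facts give the pointwise relations
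\begin{align*}
f&\ge|x|^2-C,\\
Df&=2\zeta Y+2\zeta\,(1+|y|^2+w)\,z+O(\chi^2|x|^2),\\
\divr(\zeta Y)&=(|x|^2-2n)|P\nu|^2+O(\chi^2|x|^2).
\end{align*}
The first gives $\av{f|\phi|^2}\ge W-CG$. The third and \eqref{first} give $\av{\zeta Y\cdot\phi}=-Q+O(T+G)$. The other two terms of $Df$ contribute $O(\sqrt{EG})$ and $O(\sqrt{TW})$ to $\av{Df\cdot\phi}$, by \eqref{cs} and Cauchy-Schwarz respectively. So \eqref{evol} yields
\[
I\le-2Q-W+C\bigl(T+G+\sqrt{EG}+\sqrt{TW}\bigr).
\]
Put $c=1/(2n+5)$. Proposition~\ref{coercive} and Young's inequality bound the right side by $-\frac32cE-\frac12W+CT+CG$. By Lemma~\ref{tail} with a small fixed $\varepsilon$, for large $\tau$ we obtain
\[
I\le-c\,(E+W)+CG .
\]

To estimate $J$, write $f=g(|y|^2,|z|^2)$, where $g$ is a fixed smooth function. At a fixed point $x$,
\[
\partial_\tau|z|^2=-\partial_\tau|y|^2=x\cdot\dot Px=2\sum_{i,\alpha}\dot P_{i\alpha}z_iy_\alpha .
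\]
Therefore
\[
|J|\le C\,|\dot P|\,\bigl|\av{(\partial_2g-\partial_1g)\,z\otimes y}\bigr| .
\]
The last integrand is continuous in $(x,P)$ with uniform polynomial growth, so its integral is a continuous function of $\mu$ near $\mathcal Z$. The integral vanishes on $\mathcal Z$, because the integrand is odd in $y$. By Proposition~\ref{rigid} it tends to zero as $\tau\to\infty$. Now \eqref{speed} gives $|J|\le o(1)(E+W+G)$.

Altogether, for large $\tau$,
\[
\frac d{d\tau}\av f\le-\frac c2\,(E+W)+CG .
\]
Since $\av f$ is bounded and $G$ is integrable by Lemma~\ref{ids}, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{speed}, Lemma~\ref{ids} and Proposition~\ref{integrable},
\[
\int^\infty|\dot P|\,d\tau<\infty .
\]
So $P(\tau)$ converges to a projection $P_\infty$. By Proposition~\ref{rigid}, every element of $\Lambda$ is a cylinder in $\mathcal Z$. Its axis is the range of $P_\infty$, since $P$ depends continuously on the measure. A cylinder in $\mathcal Z$ is determined by its axis, so $\Lambda$ consists of a single cylinder $\Cyl$. The time $-1$ slice of every tangent flow is therefore $\Cyl\cap\R^{n+1}_+$, and by self-similarity this slice determines the tangent flow.
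\end{proof}

\end{document}
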